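\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\pw}{\operatorname{pw}}
\newcommand{\cw}{\operatorname{cw}}

\title{The exact cutwidth of a 3-manifold,\\ and 3-manifolds of treewidth $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
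Husz\'ar and Spreer showed that a closed, orientable 3-manifold of Heegaard genus $g$ has a triangulation whose dual graph has cutwidth at most $4g-2$, and they classified the closed, orientable 3-manifolds of treewidth one. We extend both results to exact characterizations, without assuming orientability.

First, we determine the cutwidth $\cw(\M)$ of every closed 3-manifold $\M$ in terms of its handle decompositions. For orientable $\M$ it is twice the Scharlemann--Thompson linear width, up to a correction of at most two which we describe precisely. With finitely many exceptions, the pathwidth of $\M$ is either $\cw(\M)/2$ or $\cw(\M)/2+1$.

Second, for every $k\ge3$ we give a finite set of blocks such that the 3-manifolds of treewidth at most $k$ are, after puncturing, exactly those obtained by gluing blocks in the pattern of a tree along arbitrary homeomorphisms.
\end{abstract}

\noindent{\em Keywords and phrases}: computational 3-manifold topology, cutwidth, pathwidth, treewidth, thin position, Heegaard genus, layered triangulations, special spines.

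\section{Introduction}

Many hard problems about a triangulated 3-manifold become tractable when the dual graph of the triangulation has small width \cite{BD,BMS}. This leads to the invariants $\tw(\M)\le\pw(\M)\le\cw(\M)$, the least treewidth, pathwidth and cutwidth of the dual graph of a triangulation of $\M$, and to the question of what they measure topologically.

Existing answers are mostly inequalities that lose a constant factor or more. For closed, orientable $\M$ of Heegaard genus $g\ge1$, Husz\'ar and Spreer proved $\cw(\M)\le4g-2$ \cite[Theorem 1]{HS}, and observed that the two sides can be arbitrarily far apart. In the other direction, Husz\'ar, Spreer and Wagner \cite{HSW} proved $L(\M)\le6\cw(\M)+7$, where $L(\M)$ is the linear width of Scharlemann and Thompson \cite{ST}. Further bounds involve the hyperbolic volume \cite{Hu,MP} and the JSJ decomposition \cite{JSJ}. An exact answer is known for treewidth at most one \cite[Theorem 2]{HS}: the closed, orientable examples are the manifolds of Heegaard genus at most one and a single further Seifert fibered space.

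\medskip

In Section~\ref{sec:cw} we replace the bound $4g-2$ by an exact description of the cutwidth. Define the \emph{norm} of a closed, connected surface by
\[
\|\Sp^2\|=0,\qquad \|\RP^2\|=2,\qquad \|S\|=2-2\chi(S)\quad\text{otherwise},
\]
and extend it additively to disconnected surfaces. An orientable surface of genus $g\ge1$ has norm $4g-2$. Build $\M$ one handle at a time, with indices in any order, and call the successive boundaries \emph{levels}. A level is \emph{round} if it is preceded by a 1-handle and followed by a 2-handle whose attaching circle meets the belt circle of that 1-handle transversely in exactly two points. The \emph{Reeb graph} has an arc for each component of a level and a node for each component of the complement of the levels.

\begin{theorem}\label{thm:cw}
Let $\M$ be a closed $3$-manifold, orientable or not, and let $w\ge2$ be even. Then $\cw(\M)\le w$ if and only if $\M$ has a handle decomposition with the following properties.
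\begin{enumerate}[label=\textup{(W\arabic*)},leftmargin=3.2em]
\item Every level has norm at most $w$, except that round levels may have norm $w+2$.
\item Every cycle of the Reeb graph contains a sphere, a projective plane, or a component of a level of norm less than $w$.
\end{enumerate}
\end{theorem}

The cutwidth of a closed 3-manifold is even, and it vanishes only for manifolds with a one-tetrahedron triangulation. So Theorem~\ref{thm:cw} determines it in all cases. Condition (W2) is vacuous when $b_1(\M)=0$. For orientable $\M$, the number $2L(\M)$ is the minimum over all handle decompositions of the largest norm of a level, and we obtain the following.

\begin{cor}\label{cor:genus}
Let $\M$ be a closed, orientable $3$-manifold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $2L(\M)-2\le\cw(\M)\le\max\{2L(\M),2\}$.
\item Suppose that $\M$ is irreducible and non-Haken, of Heegaard genus $g\ge2$. If some genus $g$ Heegaard splitting has essential disks on opposite sides whose boundaries meet transversely in exactly two points, then $\cw(\M)=4g-4$. Otherwise $\cw(\M)=4g-2$.
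\end{enumerate}
\end{cor}

In Section~\ref{sec:pw} we show that Theorem~\ref{thm:cw} also determines the pathwidth up to one.

\begin{theorem}\label{thm:pw}
If the closed $3$-manifold $\M$ cannot be triangulated with fewer than three tetrahedra, then $\frac12\cw(\M)\le\pw(\M)\le\frac12\cw(\M)+1$. Both bounds are attained.
\end{theorem}

In Section~\ref{sec:tw} we turn to treewidth. The classification in \cite{HS} says that, with one exception, treewidth at most one means being glued from two solid tori by an arbitrary homeomorphism. A statement of this kind holds for every $k\ge3$. Consider compact 3-manifolds with disjoint subsurfaces of their boundary singled out as \emph{ports}; manifolds and ports may be disconnected. A \emph{tree-like gluing} takes one such manifold for each node of a finite tree. For each arc it identifies a port at one end with a port at the other by an arbitrary homeomorphism, using every port once.

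\begin{theorem}\label{thm:tw}
For every $k\ge3$ there are finite sets $\B_k$ and $\widehat\B_k$ of compact $3$-manifolds with ports, computable from $k$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item A compact, connected $3$-manifold with nonempty boundary has an ideal triangulation of treewidth at most $k$ if and only if it is a tree-like gluing of copies of members of $\B_k$. In particular, a closed $\M$ has $\tw(\M)\le k$ if and only if $\M$ minus some open balls is such a gluing.
\item The ports in $\widehat\B_k$ are closed surfaces. A closed $\M$ with $b_1(\M)=0$ has $\tw(\M)\le k$ if and only if it is a tree-like gluing of copies of members of $\widehat\B_k$.
\end{enumerate}
\end{theorem}

The proofs use several known ideas. Realizing surface homeomorphisms by layering comes from Jaco and Rubinstein \cite{JR} and was applied to cutwidth in \cite{HS}. Following the vertex links of a partial triangulation is the method of \cite{Bu} and \cite[Section 4]{HS}. Cutting special spines into blocks is in the spirit of Martelli and Petronio \cite{MaPe}. The two handles next to a round level form a possibly twisted round handle, cf.\ \cite{As}.

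\section{Preliminaries}

\subsection{Graphs}

Graphs have \emph{nodes} and \emph{arcs}, with loops and multiple arcs allowed; triangulations have vertices and edges. A \emph{tree decomposition} of a graph assigns a set of nodes, called a bag, to each node of a tree, so that every arc has both ends in some bag and the bags containing any given node form a nonempty subtree. Its width is the largest bag size minus one. \emph{Treewidth} is the least such width, and \emph{pathwidth} is the least width when the tree is a path. Neither increases under taking minors. The \emph{cutwidth} is the minimum, over all orderings of the nodes, of the largest number of arcs joining an initial segment to its complement.

For a set $A$ of arcs of a 4-regular graph, let $d_A(v)$ be the number of ends of arcs of $A$ at $v$. Put
\[
\partial A=\{v:0<d_A(v)<4\},\qquad \omega(A)=\sum_v\min\{d_A(v),4-d_A(v)\}.
\]
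Then $\omega(A)$ is even and $\omega(A)\le2|\partial A|$.

\subsection{Handle decompositions}

Closed 3-manifolds are connected unless stated otherwise. For a handle decomposition $h_1,\dots,h_n$, the $i$th level is $S_i=\partial(h_1\cup\dots\cup h_i)$. We push the levels apart and call the region between consecutive levels a \emph{slab}. A closed, connected surface is \emph{big} if $\chi\le0$ and \emph{small} otherwise. Counting Euler characteristics gives the following.

\begin{lemma}\label{lem:compress}
Compress a closed surface along a two-sided curve $c$. If $c$ bounds neither a disk nor a M\"obius band, the norm drops. It drops by $2$ if $c$ separates, and by $4$ if $c$ does not separate and the resulting component is big. If $c$ bounds a disk or a M\"obius band, the norm is unchanged, except that it grows by $2$ when a Klein bottle becomes two projective planes.\qed
\end{lemma}

Fix an even $w\ge2$. A decomposition satisfying (W1) and (W2) is \emph{admissible}. A level of norm $w+2$ is a \emph{peak}, and a cycle violating (W2) is \emph{bad}. Under (W1), two consecutive levels are never both peaks.

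\begin{lemma}\label{lem:bad}
Assume \textup{(W1)}, and let $S_p$ and $S_q$ be the lowest and highest levels met by a bad cycle. Then $S_{p-1}$ and $S_{q+1}$ are peaks, and $h_{q+1}$ is a $1$-handle joining two components of $S_q$ on the cycle.
\end{lemma}

\begin{proof}
The cycle turns around in the slab above $S_q$, so $h_{q+1}$ joins two big components. Hence $\|S_{q+1}\|=\|S_q\|+2\ge w+2$. The lower end is symmetric.
\end{proof}

\subsection{Pieces, collars and cores}\label{ssec:pieces}

As in \cite{HS}, a triangulation consists of tetrahedra with faces glued in pairs. A \emph{folded tetrahedron} is a tetrahedron with two of its faces glued to each other. Inside a closed 3-manifold there are only two kinds \cite[Section 4]{HS}. One is the \emph{snapped ball}, whose two boundary triangles are each folded around a vertex of degree one. The other is a one-vertex solid torus, one of whose three boundary edges meets a meridian once.

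\paragraph*{Pieces.} We use the language of special spines \cite[Section 1.1]{Ma}. A \emph{piece} is a compact 3-manifold $N$ with a subsurface $F\subset\partial N$ and a properly embedded simple polyhedron $P$, such that $(N,F)$ is a regular neighborhood of $(P,\partial P)$. We require that $\partial P$ is a trivalent graph without circle components, that the triple lines of $P$ are intervals, and that its regions are disks. The components of $F$ are grouped into ports.

The graph $\partial P$ is dual to an ideal triangulation of $F$ with $-2\chi(F)$ triangles. We call this number the \emph{area}. The true vertices of $P$ are the \emph{tetrahedra} of the piece. The singular graph $\Gamma(N)$ has a node of degree four for each tetrahedron and a leaf for each triangle of $F$. A piece with $F=\emptyset$ is the same thing as an ideal triangulation of $N$, with dual graph $\Gamma(N)$. If $\partial N$ consists of spheres, this is a triangulation of the closed manifold obtained by capping them off.

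\paragraph*{Collars.} Any two ideal triangulations $\tau_0,\tau_1$ of a surface $F$, orientable or not, are related up to isotopy by flips \cite{Ha}. Layering one tetrahedron for each flip makes $F\times I$ a piece, with one region for the lifetime of each edge. We call it a \emph{collar} if every edge of $\tau_0$ gets flipped. Collars always exist, since an edge with the same triangle on both sides can be flipped after the third edge of that triangle.

In a collar, every region meets the ports in at most one interval, and every triple line ends in a tetrahedron. So if we glue pieces along arbitrary homeomorphisms of ports, and insert a collar at each gluing, the result is again a piece.

\paragraph*{Cores.} A \emph{core} of a compact 3-manifold $W$ is a union $K$ of disjoint balls, each meeting $\partial W$ in a possibly empty union of disjoint disks. We call these disks \emph{marked points}. We use cores whose exterior $\overline{W\setminus K}$ is a piece with $F=\overline{\partial W\setminus K}$. A component $S$ of $\partial W$ then has $m\ge1$ marked points and area $2m-2\chi(S)\ge2$. Thus the norm of a marked surface is at most its area. Equality holds exactly when there are no spheres, each big component has one marked point, and each projective plane has two. We call such a marking \emph{standard}.

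When we glue along maps matching marked points, the cores unite to a core provided they form no cycle. Here cycles are taken in the graph whose nodes are the balls and whose arcs are the glued disks.

\section{The cutwidth of a 3-manifold}\label{sec:cw}

We prove the two directions of Theorem~\ref{thm:cw} in turn and then deduce Corollary~\ref{cor:genus}.

\subsection{From triangulations to handles}

Let $\T$ triangulate $\M$. A \emph{partial triangulation} $\U$ consists of some tetrahedra of $\T$ and some of the face gluings between them. In the handle decomposition dual to $\T$, take the 0- and 1-handles corresponding to $\U$, and the 2-handles running only over these. Their union meets the spheres around the vertices of $\T$ in a planar surface. Span the boundary circles of this surface by disjoint disks in the vertex balls. For each of its components, add the ball bounded by that component and its disks.

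We obtain a manifold $Y(\U)\subset\M$, with the added balls as core. The unglued faces of $\U$ triangulate $\partial Y(\U)$, so their number is its area. Two marked points are \emph{equivalent} if they lie on the same ball of the core.

\begin{lemma}\label{lem:glue}
Let $\U'$ arise from $\U$ by gluing two faces. Let $\Lambda$ be the graph whose nodes are the marked points at their corners, with an arc for each of the three pairs of identified corners.
\begin{enumerate}[label=\textup{(\roman*)}]
\item No arc of $\Lambda$ joins two distinct equivalent marked points.
\item $Y(\U')$ arises from $Y(\U)$ by attaching a $1$-handle, then $b_1(\Lambda)$ $2$-handles, and then some $3$-handles. The first $2$-handle can be chosen to follow any given cycle of $\Lambda$, and it meets the belt circle once for each arc of that cycle. If $\Lambda$ is a triple arc, both $2$-handles follow cycles of length two and can be attached in either order.
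\end{enumerate}
\end{lemma}

\begin{proof}
The new 1-handle meets the vertex spheres in three bands. A band joining two boundary circles of a connected surface makes it non-planar, which gives (i).

Add thin neighborhoods of the bands in the vertex balls. This does not change the manifold, and it joins the marked points into a ribbon surface with spine $\Lambda$. This surface lies on the boundary of the remaining parts of the vertex balls, which are balls. So we can compress it to disks along $b_1(\Lambda)$ disjoint curves, starting with any cycle of $\Lambda$. These compressions are the 2-handles. For a triple arc the ribbon surface is a pair of pants, and we use two of its boundary curves. Finally, each edge of $\T$ that is now completely surrounded contributes a 3-handle, made of its dual 2-handle and the parts of the vertex balls at its two ends.
\end{proof}

\begin{prop}\label{prop:lower}
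If $\cw(\M)\le w$, then $\M$ has an admissible handle decomposition.
\end{prop}

\begin{proof}
Take a triangulation with an ordering of width at most $w$. We build it by the following \emph{moves}:
\begin{enumerate}[(a),nosep]
\item add an isolated tetrahedron, folded or not;
\item attach a tetrahedron along one face;
\item attach a tetrahedron along two faces;
\item attach a folded tetrahedron along one face;
\item glue two faces.
\end{enumerate}
A tetrahedron with no face glued to its predecessors is added by (a), one with a single such face by (b) or (d), and any other by (c). Its remaining gluings to itself or to its predecessors are then made by (e). We call the results of the moves \emph{stages}. After (a) or (b), the area is $2$ or the size of a cut of the ordering. Moves (c) and (d) preserve the area, and (e) lowers it. So every stage has area, and hence norm, at most $w$.

\paragraph*{Choosing the handles.} Move (a) adds a 0-handle and possibly a 1-handle, with all norms at most $w$. Move (b) adds no handle. Each other move ends with a gluing as in Lemma~\ref{lem:glue}, applied to some $\U$.

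In (e), $\U$ is the previous stage. In (c), $Y(\U)$ is the manifold of the previous stage with one more marked point, which has degree one in $\Lambda$. In (d), $Y(\U)$ has one more component $Z$, a snapped ball or a solid torus. The area $a$ of $\U$ is at most $w$ in (e) and at most $w+2$ in (c) and (d). We call the boundary components containing the two faces, and those that later arise from them in this move, \emph{active}. Let $m$ be the number of nodes of $\Lambda$.

We use the following observation. Suppose that two 2-handles are attached to one component, and that the norm is at most $w$ before and after. Then it is at most $w$ in between. Indeed, by Lemma~\ref{lem:compress}, if the first handle raises the norm then it produces two projective planes, and the second leaves the norm unchanged.

\smallskip\noindent\emph{Case 1: $\Lambda$ has a loop, or $Z$ is a ball, or $Z$ is a solid torus and $m=2$.}
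A 2-handle following a loop cancels the 1-handle. A ball $Z$ also cancels it. In the third situation, let the first 2-handle follow the bands at the ends of the edge of $Z$ that meets a meridian once. It then cancels the 1-handle of $Z$. In each situation the move reduces to at most two 2-handles on one component, followed by 3-handles. All norms are at most $w$.

\smallskip\noindent\emph{Case 2: $Z$ is a solid torus, $m=3$, and the other face lies in a projective plane with two marked points.}
The attaching circle of the only 2-handle consists of an interval in a punctured torus, following an edge of $Z$, and an interval in a M\"obius band. The circle is two-sided, so the second interval is inessential, and the circle can be isotoped into $\partial Z$. Thus the move only adds a connected summand of Heegaard genus at most one. We omit this summand and attach no handles.

All omitted summands are restored at the very end, by deleting the last 3-handle and appending a 1-, a 2- and a 3-handle for each of them. This creates only levels of norm at most $2$, and no cycles.

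\smallskip\noindent\emph{Case 3: all other gluings.}
In (d) we first build $Z$ from a 0- and a 1-handle. The previous stage is not standard here, so its norm is at most $w-2$, and the new levels have norm at most $w$.

Now we use the handles of Lemma~\ref{lem:glue}. We have $m\ge2$ in (e) and $m\ge3$ in (c) and (d). Let the active components of $\partial Y(\U)$ have $m'\ge m$ marked points and total Euler characteristic $\chi$, so that their area is $2m'-2\chi$. The 1-handle turns them into a connected surface $\Sigma$. If $\Sigma$ is small, the norm is unchanged. Otherwise $\|\Sigma\|=6-2\chi$, and the new level has norm at most
\[
a+6-2m'\le w+2 .
\]
If this level is not a peak, the observation above deals with the rest of the move.

If it is a peak, then $m'=m=2$ in (e), and $m'=m=3$ in (c) and (d). In (c) and (d), the graph $\Lambda$ has a node of degree one or three, so it is not a triangle. It is therefore a double arc with a pendant arc. The peak is round, and its only 2-handle leads to the norm of the next stage. In (e), $\Lambda$ is a triple arc. The two 2-handles together lower the norm, so one of their attaching circles bounds neither a disk nor a M\"obius band. Attach that one first. Again the peak is round and the next level has norm at most $w$. This proves (W1).

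\paragraph*{Excluding bad cycles.} We need two facts.
\begin{enumerate}[(1)]
\item After a move containing a peak, all marked points on active components are equivalent.
\item After a move between two standard stages of area $w$, the marked points of all big active components, at the beginning and at the end of the move, belong to one ball of the core.
\end{enumerate}
Fact (1) holds because $m'=m$ and $\Lambda$ is connected.

In (2) the move is of type (c) or (d). If all active components of the first stage are projective planes, the surface after the 1-handle of Lemma~\ref{lem:glue} has $\chi\ge-1$. At most one big component results, and there is nothing to prove. Otherwise let $u$ be the marked point of a big active component of the first stage. Three corners of the new tetrahedron join the ball of $u$, so each of its faces has a corner on that ball. Hence the marked point of a second big active component, if there is one, also joins that ball. At the end of the move, every active triangle has a corner on it, except possibly the one remaining triangle of a projective plane. Since every component has at least two triangles, (2) follows.

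Now suppose that there is a bad cycle, with $p$ and $q$ as in Lemma~\ref{lem:bad}. All stages among $S_p,\dots,S_q$ have norm $w$, so they are standard of area $w$. We claim that at each of them, two big components have equivalent marked points whenever they are joined by a path of big components in the levels from $S_p$ up to that stage. The first of these stages ends the move containing the peak $S_{p-1}$, so there the claim follows from (1). It passes from one stage to the next by (2).

The 1-handle $h_{q+1}$ comes from a gluing in Case 3. The move is not of type (d), as $\partial Z$ lies on no cycle. So $S_q$ is a stage, and by the claim the two components joined by $h_{q+1}$ have equivalent marked points. This contradicts Lemma~\ref{lem:glue}(i).
\end{proof}

\subsection{From handles to triangulations}

\paragraph*{Elementary cobordisms.} Let $S$ be a possibly empty marked surface, and let $F$ be the exterior of its marked points. Start from $S\times I$ with the product core. The following cobordisms, and the same ones turned upside down, are called \emph{elementary}.
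\begin{enumerate}[label=(E\arabic*),leftmargin=3em]
\item Add a disjoint 3-ball with three marked points, on three different balls of the core. Its polyhedron is a tripod times an interval.
\item Attach a tetrahedron along one triangle of the top. The manifold is still a product, and the top has a new marked point on a ball of its own.
\item Let $u$ be a marked point on a small component of area $2$. Choose a triangulation in which $u$ has degree one, and glue a snapped ball to the folded triangle around $u$. The manifold is still a product. The point $u$ is \emph{renewed}, that is, its ball no longer reaches the top and it is replaced by a marked point on a ball of its own.
\item Let $e_1\ne e_2$ be edges of an ideal triangulation of $F$, and let $D$ be a square with opposite sides $d_1,d_2$. Attach $I\times D$ to the top of $F\times I$, gluing $I\times d_j$ to a neighborhood of $e_j$ with $I$ running along $e_j$. Add the band $\{\frac12\}\times D$ to the product polyhedron. Any cobordism with a core that has this exterior is of type (E4).
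\end{enumerate}
The exterior of an elementary cobordism is a piece with at most one tetrahedron. Types (E1) and (E2) raise the area by two, and the others preserve it.

A \emph{$w$-movie} of a closed manifold is a decomposition into a sequence of elementary cobordisms, glued by maps matching marked points, in which all areas are at most $w$ and the cores form no cycle. Inserting collars turns a $w$-movie into a triangulation. Order its tetrahedra as they occur. Any two consecutive ones are separated by a triangulated surface of area at most $w$, and each arc of the corresponding cut passes through a triangle of that surface. So the cutwidth is at most $w$, and the next proposition completes the proof of Theorem~\ref{thm:cw}.

\begin{prop}\label{prop:upper}
If $\M$ has an admissible handle decomposition, then it has a $w$-movie.
\end{prop}

\begin{proof}
First note that having a $w$-movie is preserved by connected sums. Delete the last ball (E1) of one movie and the first ball of the other, renew the three marked points by (E3), and glue by a homeomorphism of either orientation.

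\paragraph*{Step 1: Simplifying the peaks.} Let $S_i$ be a peak, with belt circle $\alpha$ and attaching circle $\beta$ on a component $\Sigma$. The neighboring levels have smaller norm, so neither curve bounds a disk or a M\"obius band in $\Sigma$. Cutting $\Sigma$ along $\alpha$ gives a surface $F_\Sigma$, in which $\beta$ becomes two intervals $e_1,e_2$. Each of the two boundary circles carries two endpoints. We arrange that $e_1,e_2$ are essential and not parallel.

Suppose that one of them is inessential. Then we can isotope $\beta$ off $\alpha$ and exchange the two handles. The new $i$th level is $S_{i-1}$ compressed along $\beta$. Its norm is at most $\|S_{i-1}\|$ unless $\beta$ cuts a Klein bottle into two M\"obius bands. In that event $\alpha$ is non-separating, as otherwise one of these bands would lie in $\Sigma$, and so $\|S_{i-1}\|=w-2$. In all cases the new level has norm at most $w$.

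No bad cycle appears. By Lemma~\ref{lem:bad} it could not lie in the new level alone. Rerouting its passages between $S_{i-1}$ and $S_{i+1}$ through the old peak would give a closed walk that uses some arc exactly once, and hence a bad cycle of the old decomposition.

Suppose next that $e_1,e_2$ are essential and parallel. The rectangle between them and the two feet of the 1-handle form a disk in $S_{i-1}$. So the region between $S_{i-1}$ and $S_{i+1}$ is the boundary connected sum of $S_{i-1}\times I$ with $V\cup h_{i+1}$, where $V$ is a solid torus or a solid Klein bottle and $\beta$ runs twice around $V$. In a solid Klein bottle $\beta$ would bound two M\"obius bands, one of them in $\Sigma$. Hence $V$ is a solid torus, and the region is $(S_{i-1}\times I)\mathbin{\#}\RP^3$. Deleting both handles gives an admissible decomposition of a manifold $\M'$ with $\M=\M'\mathbin{\#}\RP^3$.

Both operations remove a peak. So, up to summands $\RP^3$, we may assume that neither applies. No component of $F_\Sigma$ is then a disk, an annulus or a M\"obius band, and $e_1,e_2$ are distinct edges of an ideal triangulation of $F_\Sigma$.

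Between $S_{i-1}$ and $S_{i+1}$, consider the component containing $\Sigma$. Take as its core the 1-handle together with vertical tubes below its feet. The exterior is $F_\Sigma\times I$ with the 2-handle attached along $e_1$ and $e_2$. This is a cobordism of type (E4), of area $-2\chi(\Sigma)=\|\Sigma\|-2$. It has two marked points at each end, so neither end contains a sphere.

\paragraph*{Step 2: Removing the spheres.} Cut $\M$ along all sphere components of levels, cap off with balls, and discard the 3-spheres that come from a single slab. Call the possibly disconnected result $\M^*$. Then $\M$ is a connected sum of the components of $\M^*$, of $\Sp^3$, and of sphere bundles over $\Sp^1$.

The levels that are not peaks cut $\M^*$ into cobordisms. Apart from product components, each of them is, up to turning it over, one of the following: empty, a solid torus or solid Klein bottle, a 1-handle attached to a surface without spheres, or a peak as in Step 1. Give these levels the standard marking, whose area is at most $w$.

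\paragraph*{Step 3: Building the movie.} For a peak, add a marked point by (E2) if necessary, apply (E4) as in Step 1, and delete a marked point if necessary. The largest area is $w$.

Next, the block $I\times D$ in (E4) is a 1-handle attached to $S\times I$, and either orientation type can be obtained by reflecting $d_2$. Its two ends $\partial I\times D$ are bands between marked points. If these bands form a forest, adding thin neighborhoods of them to the core gives a core again. We use this as follows.
\begin{itemize}
\item If both feet lie on one component, add marked points until it has three, say $u,x,y$, and take $e_1=ux$ and $e_2=xy$. For a solid torus or solid Klein bottle, create this component by (E1). The area equals the norm of the next level.
\item If the feet lie on two components, let $e_1$ be any edge of the first, and let $e_2$ join distinct marked points of the second. If one component is a projective plane, take it as the second; no new point is needed. Otherwise add one point, and the area equals the norm of the next level.
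\end{itemize}
Afterwards delete any surplus marked point. In each of the cobordisms so obtained, the cores form no cycle.

Finally, at every level that is not a peak, renew the marked points of all projective planes by (E3). If the level has norm less than $w$, renew the other marked points too, by adding a new point and deleting the old one, one component at a time.

A cycle in the cores must cross a level that is not a peak, and it can do so only at points that were not renewed. Each such point is the only marked point of a big component in a level of norm $w$. The cycle thus projects to a closed walk in the Reeb graph that uses some arc exactly once, and uses only big components of levels of norm at least $w$. This contradicts (W2). So we have a $w$-movie of $\M^*$, and by restriction one of each of its components.

The manifolds $\Sp^3$, $\RP^3$ and the two sphere bundles are unions of two solid tori or solid Klein bottles, so Step 3 gives them 2-movies directly. Taking connected sums finishes the proof.
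\end{proof}

\subsection{Cutwidth versus Heegaard genus}

The following lemma is the thinning argument of \cite{ST}, with the equality case recorded. We use two standard facts. A weakly reducible Heegaard splitting can be replaced, after cutting along closed surfaces, by splittings of smaller genus \cite{ST,SSS}. If a splitting of a manifold without boundary spheres is strongly irreducible and neither compression body is a product, then the boundary is incompressible \cite{CG}.

\begin{lemma}\label{lem:thin}
Let $\M$ be closed, orientable, irreducible and non-Haken, of Heegaard genus $g\ge2$. If all level components of a handle decomposition have genus at most $g$, then one of them is a Heegaard surface.
\end{lemma}

\begin{proof}
Every closed, connected, two-sided surface in $\M$ separates. Consider all ways to cut $\M$ along such surfaces and to give each part a Heegaard splitting whose surface has genus less than $g$ or is isotopic to a level component. The components of the slabs, which are compression bodies, provide one. Choose one for which the non-increasing list of splitting genera is lexicographically least.

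No cutting surface is a sphere, since otherwise we could discard the parts inside the ball it bounds and add that ball to the adjacent compression body. No splitting is weakly reducible. No compression body is a product, since otherwise deleting its two boundary surfaces would merge three compression bodies into one. Hence the cutting surfaces are incompressible in the parts, and so in $\M$. Therefore there are none. The single splitting surface has genus at least $g$, so it is isotopic to a level component.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:genus}]
By Lemma~\ref{lem:bad}, a decomposition with (W1) and at most one peak is admissible. Together with Theorem~\ref{thm:cw} this gives (a); if $\cw(\M)=0$, then $\M$ has Heegaard genus at most one \cite[Section 4]{HS}, so $L(\M)\le1$.

In (b), a genus $g$ splitting gives $\cw(\M)\le4g-2$. Given two disks as stated, take them as the cocore of the last 1-handle and the core of the first 2-handle. The Heegaard surface is then round, and all other levels have norm at most $4g-4$. Thus $\cw(\M)\le4g-4$.

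Conversely, take an admissible decomposition for some $w\le4g-4$. All level components have genus at most $g$, so by Lemma~\ref{lem:thin} one of them is a Heegaard surface $\Sigma$ of genus $g$. Hence $w=4g-4$, the level of $\Sigma$ is a peak, and its other components are spheres. Both neighboring levels have smaller norm. So the two circles of this round level are essential in $\Sigma$, and they bound the required disks.
\end{proof}

\section{The pathwidth of a 3-manifold}\label{sec:pw}

\subsection{Collars of small width}

A layered tetrahedron has two faces on the current surface. This allows collars whose pathwidth is about half their area.

\begin{lemma}\label{lem:collar}
Let $\tau_0,\tau_1$ be ideal triangulations of a surface of area at most $2k-2$. For $j=0,1$, assign each triangle of $\tau_j$ to an \emph{owner} in a set $O_j$ of size at most $k$, where $O_0\cap O_1=\emptyset$. Then there is a collar from $\tau_0$ to $\tau_1$ whose graph, with each leaf identified with its owner, has a path decomposition of width at most $k$ with first bag $O_0$ and last bag $O_1$.
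\end{lemma}

\begin{proof}
A \emph{state} is a triangulation with its triangles divided into at most $k$ groups, each group having one owner. A flip creates a tetrahedron, which owns a new group consisting of the two new triangles. This tetrahedron and the previous owners form a bag of size at most $k+1$. So any sequence of flips through states gives a path decomposition of width at most $k$.

A group created by a flip is a \emph{quad} as long as it stays intact, and the new edge is its diagonal. Triangles outside quads are \emph{loose}. A triangle forming a group by itself is \emph{single}. The following operations lead from states to states:
\begin{enumerate}[(1),nosep]
\item flip the diagonal of a quad;
\item flip an edge between a single triangle and another triangle;
\item if no triangle is single, split one off from its group.
\end{enumerate}
For (3), note that there are at most $k-1$ groups beforehand.

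\smallskip\noindent\emph{Reaching a quadrangulation.}
Suppose that there are loose triangles. By (3) we may assume that one of them, $t$, is single. Its component has even area, so there is a shortest path from $t$ through quads to another loose triangle. By (1), let the diagonal of the first quad separate the sides where the path enters and leaves it. Flip the entry side. The other half of the quad becomes single, the number of quads is unchanged, and the path is shorter. When the two loose triangles are adjacent, one more flip gains a quad. Repeating this, we reach a state consisting of quads only.

\smallskip\noindent\emph{Moving within a polygon.}
We now show that every quadrangulation can be reached from every other, treating one component at a time. A spanning tree of the dual graph of a triangulation unfolds the component into a polygon. Every quadrangulation is a quadrangulation of some such polygon.

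Let $1234$ and $1456$ be adjacent quads in the polygon, with diagonals $24$ and $15$. Split the first by (3), and flip $14$, $24$ and $15$ in this order. Each flip is of type (2), and the result consists of the quads $2345$ and $1256$. By symmetry, we can replace the common side of two quads by either other long diagonal of their hexagon.

Fix a corner $v$ of the polygon. Unless all sides between quads end at $v$, some quad at $v$ has such a side missing $v$, and we replace it by one ending at $v$. So every quadrangulation of the polygon leads to the fan at $v$. These steps are reversible.

\smallskip\noindent\emph{Changing the polygon.}
Let $\Pi,\Pi'$ come from spanning trees that differ by exchanging one arc. Then $\Pi'$ is obtained by cutting $\Pi$ along a diagonal $d$ and regluing the parts along a pair of sides. Move to the fan of $\Pi$ at an end of $d$. If $d$ is a side of its quads, this is a quadrangulation of $\Pi'$. Otherwise make $d$ the diagonal of its quad, split that quad, and run the first procedure inside $\Pi'$.

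All spanning trees of a graph are related by exchanges, and two triangulations related by a flip have a polygon in common. By flip connectivity we reach every polygon, and so every quadrangulation.

\smallskip\noindent\emph{Conclusion.}
Starting from $\tau_1$, reach a quadrangulation $Q$. Starting from $\tau_0$, reach the same $Q$ with the same diagonals. Join the two path decompositions by exchanging the owners of the at most $k-1$ quads one at a time.

It remains to ensure that each edge $e$ of $\tau_0$ is flipped. Take a polygon from a triangulation without $e$, and on the way to $Q$ visit its fan triangulations at two adjacent corners. They have no common diagonal, so one of them omits $e$.
\end{proof}

\begin{definition}
A set of nodes of $\Gamma(N)$ \emph{guards} a port if, for every leaf on that port, it contains the leaf or its neighbor. A piece $N$ is a \emph{$k$-block} if every port has area at most $2k-2$, and $\Gamma(N)$ has a tree decomposition of width at most $k$ in which every port is guarded by at most $k$ nodes from one bag.
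\end{definition}

\begin{prop}\label{prop:blocks}
Every tree-like gluing of $k$-blocks has an ideal triangulation of treewidth at most $k$. Suppose moreover that the tree is a path, and that each block has a set of at most $k$ nodes that contains its tetrahedra and guards its ports. Then the triangulation can be chosen to have pathwidth at most $k$.
\end{prop}

\begin{proof}
Use the guards as owners, and insert a collar from Lemma~\ref{lem:collar} at each gluing. Form an auxiliary graph from the graphs of the blocks and of the collars, identifying each leaf of a collar with its owner. Joining the tree decompositions of the blocks by the path decompositions of the collars shows that it has treewidth at most $k$.

Each arc of the dual graph corresponds to a path in the auxiliary graph whose inner nodes are leaves of blocks, lie on that arc, and are owners. So the dual graph is a minor of the auxiliary graph, even after deleting the leaves that are not owners. For the second statement, use the given set as the only bag of each block.
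\end{proof}

\begin{lemma}\label{lem:elem}
Let both ends of an elementary cobordism have area at most $2k-2$. Then its exterior can be made a piece in which at most $k$ nodes contain all tetrahedra and guard both ends. In particular it is a $k$-block.
\end{lemma}

\begin{proof}
A product over a surface of area $2r$ can be made of $r$ tetrahedra, one layered on each quad of a quadrangulation. These guard both ends. In (E1), (E2) and (E3), this deals with a product of area at most $2k-4$ using at most $k-2$ nodes. The rest needs one leaf, one tetrahedron, or one of each, respectively.

For (E4) we find a triangulation containing $e_1,e_2$ in which all but at most two triangles are matched in adjacent pairs. If $e_1,e_2$ lie in different components, unfold these into polygons having $e_j$ as a side or a diagonal, and take the fan at an end of $e_j$. If they lie in one component, they cut it into at most three parts. Unfold each part into a polygon and take a fan. Each part leaves at most one triangle unmatched, and the total number is even.

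Now layer a tetrahedron beneath each pair, and choose a leaf for each unmatched triangle. This gives at most $k$ nodes. The band of (E4) does not change the graph.
\end{proof}

\subsection{Pathwidth versus cutwidth}

The next lemma is close to a bound of Makedon and Sudborough \cite{MS} in terms of the search number. We need it without an additive error.

\begin{lemma}\label{lem:graph}
A connected $4$-regular graph $G$ with at least three nodes satisfies $\cw(G)\le2\pw(G)$.
\end{lemma}

\begin{proof}
Let $p=\pw(G)$. By \cite{Ki}, there is an ordering $v_1,\dots,v_n$ in which the set $N_i$ of neighbors of $\{v_1,\dots,v_i\}$ among the later nodes always has size at most $p$. List the arcs in groups, the $i$th group consisting of the arcs $v_iv_j$ with $j\ge i$. We order each group so that $\omega(A)\le2p$ for every initial segment $A$ of the list.

If $A$ ends between two groups, then $|\partial A|\le p$. If it ends inside group $i$, then $\partial A\subset N_i\cup\{v_i\}$. As $\omega$ is even, the bound fails only if $|N_i|=p$ and $d_A=2$ on $N_i\cup\{v_i\}$. This condition prescribes how many arcs $v_iv_j$ lie in $A$ for each $j$. So it can be avoided by reordering, unless all arcs of the group join $v_i$ to the same node $v_j$, where $j\neq i$ since $n\ge3$. In that case it cannot occur. If $A$ contained one arc of the group, all $p+1$ nodes would be in the boundary already before the group. If it contained two, all four arcs at $v_i$ would go to $v_j$, and $n=2$.

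Place the arcs at the points $1,2,\dots$ of a line. Place each node between the second and third of the positions of its four arc ends. These two positions coincide only for a loop, so the nodes can be given distinct positions. Draw each arc from its ends to its own position. A generic point is then covered $\omega(A)$ times, where $A$ is the set of arcs placed to its left. Hence $\cw(G)\le2p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pw}]
The lower bound is Lemma~\ref{lem:graph}. For the upper bound, write $w=\cw(\M)=2k-2$. By Propositions~\ref{prop:lower} and~\ref{prop:upper}, $\M$ has a $w$-movie. Lemma~\ref{lem:elem} and Proposition~\ref{prop:blocks} give $\pw(\M)\le k$.

All but finitely many lens spaces have cutwidth two and pathwidth one \cite{HS,JR}. A nontrivial connected sum of lens spaces has cutwidth two by Theorem~\ref{thm:cw}, and pathwidth at least two by \cite[Theorem 2]{HS}.
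\end{proof}

\section{3-Manifolds of treewidth $k$}\label{sec:tw}

Let $\B_k$ be the set of $k$-blocks with at most $4k+4$ tetrahedra and total port area at most $8k+8$. A piece is determined by its graph, the face identifications along the arcs, and the triangulation of its ports. Such data define a piece exactly when the boundary curve of each region has an annular neighborhood. So $\B_k$ is finite and can be listed.

Proposition~\ref{prop:blocks} gives one direction of Theorem~\ref{thm:tw}(a). The difficulty in the other is that a separator of $k$ tetrahedra may give a surface of area $2k$, which is too large for Lemma~\ref{lem:collar}. We show that such separators can be absorbed into blocks of bounded size.

A \emph{layout} of a 4-regular graph $G$ assigns the arcs of $G$ to nodes of a tree. For a tree arc $e$, write $\partial e=\partial A$ and $\omega(e)=\omega(A)$, where $A$ consists of the arcs assigned to one side of $e$. For a tree node $t$, let $B_t$ be the set of nodes $v$ of $G$ such that $t$ lies in the subtree spanned by the positions of the arcs at $v$. The \emph{torso} at $t$ is the graph on $B_t$ consisting of the arcs assigned to $t$ and a clique on $\partial e$ for each tree arc $e$ at $t$.

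\begin{lemma}\label{lem:layout}
Let $k\ge3$, and let $G$ be a connected $4$-regular graph of treewidth at most $k$. Then $G$ has a layout with $|\partial e|\le k$ and $\omega(e)\le2k-2$ for all $e$, with $|B_t|\le2k+2$ for all $t$, and with all torsos of treewidth at most $k$.
\end{lemma}

\begin{proof}
Take a tree decomposition of width at most $k$ in which adjacent bags are distinct, and assign each arc to a bag containing its ends. Then $|B_t|\le k+1$ and $|\partial e|\le k$. Call $e$ \emph{tight} if $\omega(e)=2k$, that is, if $\partial e$ has $k$ nodes, each with two arc ends on either side. All other tree arcs have $\omega(e)\le2k-2$.

Three tight arcs at one tree node $t$ would account for $6k$ of the at most $4k+4$ arc ends at $B_t$. This is impossible for $k\ge3$. So the tight arcs form disjoint paths, which we treat separately.

Let $t_0,\dots,t_m$ be a maximal such path, with arcs $e_i=t_{i-1}t_i$. For $0<i<m$, let $A_i$ be the set of arcs assigned to $t_i$ or to the branches leaving the path there. A node of $\partial e_i\cap\partial e_{i+1}$ has no arc in $A_i$. If $\partial e_i=\partial e_{i+1}$, then $A_i=\emptyset$ because $G$ is connected. Otherwise $\partial e_{i+1}$ arises from $\partial e_i$ by replacing one node $x$ by another node $x'$, and $\partial A_i=\{x,x'\}$. These replacements link up into disjoint chains $x_0\to x_1\to\dots\to x_r$ with $x_0\in\partial e_1$ and $x_r\in\partial e_m$.

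Replace the path by one node $t$, which receives the assigned arcs and the side branches of $t_0$ and $t_m$. For each chain attach a new path $t,s_r,\dots,s_1$, and give $s_j$ the assigned arcs and side branches of the step $x_{j-1}\to x_j$. The new tree arcs have boundaries $\{x_0,x_j\}$, so they satisfy $\omega\le4\le2k-2$. Moreover $B_{s_j}\subset\{x_0,x_{j-1},x_j\}$ and $B_t\subset B_{t_0}\cup B_{t_m}$.

The torso at $t$ has a path decomposition of width at most $k$: start with $B_{t_0}$, pass from $\partial e_1$ to $\partial e_m$ by exchanging $x_0$ for $x_r$ one chain at a time, and end with $B_{t_m}$. Nothing changes at the other tree nodes and tree arcs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
(a) Let $P$ be the special spine dual to an ideal triangulation whose dual graph $G$ has treewidth at most $k$. Take a layout from Lemma~\ref{lem:layout}, and prune the branches to which no arc is assigned. Subdivide each arc of $G$, and place its midpoint at the tree node to which the arc is assigned.

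\smallskip\noindent\emph{Placing the tetrahedra.}
A tree node $t$ is a \emph{median} of a node $v$ of $G$ if no branch at $t$ contains more than two of the arc ends at $v$. The medians of $v$ form a nonempty path, whose arcs are the tree arcs that split these four ends into two pairs. If there is only one median, place $v$ there.

Otherwise replace the tetrahedron $v$ by a stack of an odd number of layered tetrahedra, flipping one edge back and forth, with the two pairs of faces at its two ends. This does not change the manifold, and in $G$ it replaces $v$ by a path of double arcs. Place these copies of $v$ in order along the medians, one at each, with a second copy at one end if parity requires it. Now exactly $\omega(e)$ arcs of the subdivided graph have their ends on different sides of a tree arc $e$.

\smallskip\noindent\emph{Cutting the spine.}
Root the tree. For each tree arc $e$, take the subcomplex of $P$ consisting of the cells all of whose nodes are placed below $e$. These subcomplexes are pairwise nested or disjoint, so they have regular neighborhoods in $P$ with disjoint frontiers. The frontier for $e$ is a trivalent graph with $\omega(e)$ nodes, and it meets the regions of $P$ in intervals. It thickens to a properly embedded surface of area $\omega(e)\le2k-2$.

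These surfaces exhibit the manifold as a tree-like gluing of pieces $N_t$. The piece $N_t$ has at most $2|B_t|\le4k+4$ tetrahedra and total port area at most $4|B_t|\le8k+8$.

\smallskip\noindent\emph{Each $N_t$ is a $k$-block.}
Let $v\in B_t$. If $t$ is a median of $v$, represent $v$ by its copy in $N_t$. Otherwise one branch at $t$ contains exactly three of its arc ends. The fourth half-arc enters $N_t$ through the port of that branch, and we represent $v$ by the leaf there. If no second copies occur, $\Gamma(N_t)$ is a subgraph of the torso with pendant leaves added, and $\partial e$ guards the port of $e$. As $\partial e$ is a clique of the torso, it lies in a bag of a tree decomposition of width at most $k$.

If $v$ has two copies at $t$, one of them, $v''$, is adjacent only to the other, $v'$, and to two leaves on the port of a single tree arc $e$. Represent $v$ by $v'$, and use $v''$ in its place as a guard for that port. Starting from a bag containing $\partial e$, make these replacements one at a time along a path of new bags of size at most $k+1$. Hence $N_t\in\B_k$, which proves (a).

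\medskip
(b) Let $\widehat\B_k$ consist of the manifolds that have a core with exterior in $\B_k$. Each is determined by its exterior, and its ports are the capped-off ports. If $\tw(\M)\le k$, apply (a) and cap off the ports by disjoint disks in the vertex balls. This exhibits $\M$ as a tree-like gluing of members of $\widehat\B_k$.

Conversely, let $\M$ be such a gluing, with $b_1(\M)=0$. On both sides of each gluing, delete marked points until every big component has one, every projective plane two and every sphere three. Renew the points on the small components by (E3). The inserted cobordisms are products, and their exteriors are $k$-blocks by Lemma~\ref{lem:elem}. Isotope the gluing maps so that they match the marked points.

A cycle in the cores would now cross a big component of some gluing surface exactly once. This surface is closed and two-sided, so that would contradict $b_1(\M)=0$. Thus $\M$ minus some balls is a tree-like gluing of $k$-blocks, and $\tw(\M)\le k$ by Proposition~\ref{prop:blocks}.
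\end{proof}

\begin{remark}
Some questions are not settled here. Theorem~\ref{thm:pw} does not say which of its two values the pathwidth takes. Theorem~\ref{thm:tw} does not cover $k=2$, where Lemma~\ref{lem:layout} fails for a long cycle of double arcs. We have not enumerated the sets $\B_k$, and our characterizations do not by themselves give algorithms for computing the three widths of a given manifold.
\end{remark}

\end{document}
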